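\documentclass[english,leqno]{article}
\usepackage[letterpaper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\DontPrintSemicolon
\SetKwProg{procedure}{Procedure}{}{}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\begin{document}
\title{\Large Multiple-Source Shortest Paths in Planar Digraphs\\ via Monotone Parent Edges}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be an embedded planar digraph with $n$ vertices and non-negative edge weights, and let $f$ be one of its faces. Das, Kipouridis, Probst Gutenberg and Wulff-Nilsen showed that $O(n\log|f|)$ preprocessing time and space suffice to report any distance from or to a vertex of $f$ in $O(\log|f|)$ time.

We give a simpler proof. We number the edges once, so that the number of the edge by which a shortest path enters a given vertex never decreases as the source moves along $f$. One shortest path computation from the middle source then splits the incoming edges of every vertex between the two halves of the sources. We contract vertices of in-degree one and recurse. The proof has one topological step, does not require unique shortest paths, and obtains the time bound by adding up in-degrees.
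\end{abstract}

\section{Introduction}

The Multiple-Source Shortest Paths (MSSP) problem asks us to preprocess an embedded planar digraph $G$ with a marked face $f$, so that the distance from $u$ to $v$ can be reported quickly whenever one of the two vertices lies on $f$. The costs of interest are preprocessing time, space and query time.

\paragraph{Applications.} MSSP is the usual tool for finding distances between the boundary vertices of a piece of a planar graph. It is used in distance oracles and in algorithms for cuts, flows and shortest paths with negative weights. An extensive list appears in \cite{Klein26}.

\paragraph{Previous Work.} Klein \cite{Klein05} achieved $O(n\log n)$ preprocessing time and space with $O(\log n)$ query time, by updating a shortest path tree while its root travels around $f$. Cabello, Chambers and Erickson \cite{CCE13} gave a parametric variant that extends to surfaces. Recently, Klein \cite{Klein26} found a much simpler analysis of his algorithm, valid in the presence of ties. These algorithms keep a dual spanning tree in a dynamic tree structure, and they need persistence to answer online queries.

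\paragraph{The Result of Das et al.\ \cite{DKPW22}.} The work closest to ours is that of Das, Kipouridis, Probst Gutenberg and Wulff-Nilsen; see also Erickson's exposition \cite{Erickson23}. They replaced $\log n$ by $\log|f|$ in all three bounds and dispensed with dynamic trees. Their algorithm halves an interval of sources recursively. For each half, it contracts certain subtrees common to the shortest path trees of the first and the last source.

The difficulty is that the sources whose trees contain a given edge form a \emph{cyclic} interval. An edge used by the first and the last source need not be used in between. Das et al.\ therefore test the orientation of each common subtree in the embedding of the contracted graph. One Jordan curve argument shows that passing the test makes contraction safe. A second one, inside a three-case analysis that also uses the cyclic interval property from \cite{Klein05}, shows that enough edges are contracted. Both assume unique shortest paths, which are supplied by a perturbation scheme \cite{EFL18}.

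\paragraph{Our Contribution.} We prove the theorem of \cite{DKPW22} with the same deterministic bounds (Theorem~\ref{thm:main}). The new step is to turn the cyclic order into a linear one before the recursion starts. We double the edges of one shortest path tree and number all edges along a tour of that tree. Suitably chosen parent edges are then monotone in the source (Lemma~\ref{lem:monotone}). This has three benefits.
\begin{itemize}
\item \emph{No topology in the recursion.} The orientation test becomes a comparison of integers, and no embedding is maintained. The only topological step is that two paths with alternating ends on the boundary of a disk must meet, and it is taken before the recursion.
\item \emph{A direct size bound.} The two subproblems of a call share at most one incoming edge per vertex. This observation replaces the case analysis, the second Jordan curve argument and the appeal to \cite{Klein05}.
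\item \emph{No perturbation.} The numbering also resolves ties between shortest paths.
\end{itemize}

The recursion over source intervals, the contraction with distance offsets, the query procedure and the pendant sources are taken from \cite{DKPW22}. Lemma~\ref{lem:monotone}, which we prove from scratch, is a linear form of the known fact that the parent edge of a vertex rotates around it as the source moves \cite{Klein05,Klein26}. Schmidt \cite{Schmidt98} used such monotonicity for acyclic grids. Our rule for ties is related to the leftmost and rightmost paths of \cite{Klein05,EFL18}. Splitting the candidates at the answer for the middle index is the classical way to search a monotone matrix; see \cite{AKMSW87}.

\section{Preliminaries}\label{sec:prelim}

We write $w_H(e)$ for the weight of an edge of a digraph $H$, and $d_H(u,v)$ for the distance from $u$ to $v$. The input has no loops or repeated edges, so it has $O(n)$ edges. The graphs that we construct may have both. Adding or comparing two weights takes constant time, and $\log x$ stands for $\max\{1,\log_2 x\}$.

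Like \cite{DKPW22}, we use the Single-Source Shortest Paths (SSSP) algorithm of Henzinger, Klein, Rao and Subramanian \cite{HKRS97}: \emph{in a planar digraph with non-negative weights, the distances and a shortest path tree from a given vertex can be computed in linear time.}\footnote{We run it on a temporary copy without loops and with only the lightest edge for each ordered pair. This copy, and an embedding of it \cite{HT74}, can be found in linear time.} Some such result is needed, since the main theorem for constant $|f|$ already implies linear-time computation of single-source distances. Using Dijkstra's algorithm instead multiplies the preprocessing time by $O(\log n)$.

\paragraph{Contractions.} Let $F$ be a spanning forest of $H$ whose trees are directed away from their roots, and suppose that every edge outside $F$ enters a root. Let $s(x)$ be the root of the tree containing $x$, and let $\delta(x)$ be the weight of the path in $F$ from $s(x)$ to $x$. The graph $H/F$ has the roots as its vertices. Each edge $e=(x,v)$ outside $F$ becomes an edge $(s(x),v)$ of weight $\delta(x)+w_H(e)$. Loops and parallel edges are kept, so each root keeps its in-degree. The construction takes linear time and, being an edge contraction, preserves planarity.

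\paragraph{Simplifying assumptions.} The routine linear-time steps in Appendix~\ref{app:input} let us assume that $G$ has size $O(n)$ and vertex set $V\cup\{r_0,r_1,\dots,r_k\}$, where $k\le|f|$, and that the following hold.
\begin{enumerate}[label=(A\arabic*)]
\item $G$ is drawn in a disk and touches its boundary exactly in the \emph{sources} $r_0,\dots,r_k$, which appear in clockwise order. Each source has one outgoing edge and no incoming edge.
\item Every source reaches every vertex of $V$.
\item Every directed cycle has positive weight.
\end{enumerate}
A query asks for $d_i(v):=d_G(r_i,v)$, where $1\le i\le k$ and $v\in V$. The source $r_0$ is auxiliary.

An edge $(x,v)$ of weight $w$ is \emph{$i$-tight} if $d_i(x)+w=d_i(v)$. An edge of $G$ is thus $i$-tight exactly when it ends a shortest path from $r_i$. Every vertex of $V$ has an $i$-tight incoming edge, and no $i$-tight edge leaves a source other than $r_i$. A directed cycle of $i$-tight edges would have weight zero, so there is none. Hence following $i$-tight edges backwards from a vertex of $V$ always leads to $r_i$ and traces a simple shortest path.

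\section{High-Level Overview}

\paragraph{Preprocessing.} For each source $r_i$ and vertex $v$ we single out one $i$-tight edge $p_i(v)$ into $v$, the \emph{parent edge}. We number the edges so that
\[
p_1(v)\le p_2(v)\le\dots\le p_k(v).
\]
The obstacle is that the parent edge may make a full turn around $v$, starting and ending at the edge used by $r_0$. We give that edge two copies, one numbered first and one numbered last among the edges into $v$.

One SSSP computation from the middle source $r_m$ yields $p_m(v)$ for all $v$. Earlier sources need only the edges into $v$ numbered at most $p_m(v)$, and later sources only those numbered at least $p_m(v)$. So the quantity ``in-degree minus one'' is divided between the two halves. Once it is zero, all remaining sources enter $v$ by the same edge, and we contract that edge. Each level of the recursion therefore has total size $O(n)$.

\paragraph{Handling a query.} To find $d_i(v)$, we perform a binary search for $i$. Whenever the current vertex is contracted, we move to the root of its tree and add the stored offset. When $r_i$ is the middle source, the remaining distance is in a table.

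\section{The MSSP Data Structure}

\paragraph{Numbering the edges.} Fix any shortest path tree $S$ from $r_0$. It spans $V\cup\{r_0\}$. Let $\pi(v)$ be the parent of $v\in V$ in $S$. The terms \emph{tree edge} and \emph{non-tree edge} always refer to $S$.

Take a clockwise tour along the contour of $S$, starting and ending at $r_0$. The tour runs along each tree edge twice, and it passes the head end of each non-tree edge once. Number these events $1,2,3,\dots$ in order. A non-tree edge gets the number of its event. The tree edge into $v$ is replaced by two parallel copies of the same weight, which get the numbers $v^-<v^+$ of its two events. Both copies count as tree edges, and in the drawing we regard them as one curve.

From now on we identify edges with their numbers. The tour visits the subtree of $v$ between the events $v^-$ and $v^+$, so
\begin{equation}\label{eq:nest}
v^-\le e\le v^+ \quad\Longleftrightarrow\quad \text{the head of $e$ is $v$ or a descendant of $v$ in $S$.}
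\end{equation}

\paragraph{Parent edges.} For $1\le i\le k$, put $p_i(r_0)=0$. Going down $S$, let $p_i(v)$ be \emph{the $i$-tight edge into $v$ whose number is nearest to $p_i(\pi(v))$}. By \eqref{eq:nest}, the interval $[v^-,v^+]$ contains all edges into $v$ and does not contain $p_i(\pi(v))$. The rule can therefore be written as
\begin{equation}\label{eq:rule}
p_i(v)=\begin{cases}
\text{the smallest $i$-tight edge into $v$} & \text{if } p_i(\pi(v))<v^-,\\
\text{the largest $i$-tight edge into $v$} & \text{if } p_i(\pi(v))>v^+.
\end{cases}
\end{equation}
In particular, if the tree edge into $v$ is $i$-tight, then $p_i(v)$ is one of its two copies.

\paragraph{The recursion.} Algorithm~\ref{alg:pre} receives an interval $I$ of source indices and a graph $H$. Edges keep their numbers under contraction, and $\pi$ always refers to the original tree $S$. All calls share one global array $p[\cdot]$, with $p[r_0]=0$. Vertex lists are kept in preorder of $S$, an order that each call inherits from its caller.

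\begin{algorithm}[ht]
\procedure{\textup{\textsc{MSSP}}$(I,H)$}{
$m\gets\lfloor(\min I+\max I)/2\rfloor$, \quad $L\gets\{i\in I: i<m\}$, \quad $R\gets\{i\in I:i>m\}$\;
Compute and store $D_I(v)=d_H(r_m,v)$ for all vertices $v$ of $H$\;
\ForEach{non-source vertex $v$ of $H$, in preorder of $S$}{
$p[v]\gets$ the edge $e=(x,v)$ of $H$ with $D_I(x)+w_H(e)=D_I(v)$ that is nearest to $p[\pi(v)]$\label{ln:parent}\;
}
$F\gets$ the spanning forest formed by the edges of $H$ whose heads have in-degree one\;
$H'\gets H/F$, storing the root $s_I(v)$ and the offset $\delta_I(v)$ of each vertex $v$ of $H$\;
$H_L\gets H'$ without the sources $r_i$, $i\notin L$, and without the edges $e=(x,v)$ with $e>p[v]$\;
$H_R\gets H'$ without the sources $r_i$, $i\notin R$, and without the edges $e=(x,v)$ with $e<p[v]$\;
\lForEach{non-empty $J\in\{L,R\}$}{\textsc{MSSP}$(J,H_J)$}
}
\caption{Preprocessing. It starts with $I=\{1,\dots,k\}$ and $H=G-r_0$.}
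\label{alg:pre}
\end{algorithm}

\paragraph{Query.} Algorithm~\ref{alg:query} reads only the values $D_I$, $s_I$ and $\delta_I$. Each call of \textsc{MSSP} keeps one record per vertex $v$ of its graph, and represents $s_I(v)$ by pointers to the records of that vertex in its at most two recursive calls.

\begin{algorithm}[ht]
\procedure{\textup{\textsc{Query}}$(i,v,I)$}{
Define $m$, $L$ and $R$ from $I$ as in Algorithm~\ref{alg:pre}\;
\lIf{$i=m$}{\Return $D_I(v)$}
$J\gets$ whichever of $L$ and $R$ contains $i$\;
\Return $\delta_I(v)+\textsc{Query}(i,s_I(v),J)$\;
}
\caption{Computing $d_i(v)$. The search starts with $I=\{1,\dots,k\}$.}
\label{alg:query}
\end{algorithm}

\section{Analysis}

\begin{theorem}\label{thm:main}
Let $G$ be an embedded planar digraph with $n$ vertices and non-negative edge weights, and let $f$ be a face of $G$. In $O(n\log|f|)$ time and space one can deterministically build a data structure that, given a vertex $b$ on $f$ and any vertex $v$, returns $d_G(b,v)$ and $d_G(v,b)$ in $O(\log|f|)$ time.
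\end{theorem}

By Appendix~\ref{app:input}, it suffices to answer the queries $d_i(v)$ under (A1)--(A3). The theorem then follows from Lemmas~\ref{lem:query} and~\ref{lem:time}.

\paragraph{Correctness.} We begin with the topological step.

\begin{claim}\label{clm:cross}
Let $Z$ be the path in $S$ from $r_0$ to a vertex of $V$, and let $1\le i<j\le k$. Let $P_i$ and $P_j$ be paths from $r_i$ and $r_j$ that meet $Z$ exactly in their last vertices and end with non-tree edges $g_i$ and $g_j$. If $g_i>g_j$, then $P_i$ and $P_j$ share a vertex outside $Z$.
\end{claim}
\begin{proof}
Remove a thin neighborhood of $Z$ from the disk. Since $Z$ touches the boundary only at its end $r_0$, what remains is again a disk. Its clockwise boundary passes $r_1,\dots,r_k$ and then runs around $Z$ against the direction of the tour, crossing the non-tree edges into $Z$ in decreasing order. So it meets $r_i,r_j,g_i,g_j$ in this order. The two paths, cut off at this boundary, join alternating boundary points and must intersect. As the drawing is planar, they share a vertex in the remaining disk.
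\end{proof}

\begin{lemma}\label{lem:monotone}
If $1\le i<j\le k$, then $p_i(v)\le p_j(v)$ for every vertex $v$ of $S$.
\end{lemma}
\begin{proof}
We use induction down $S$. Both sides are $0$ at $r_0$. Let $v\in V$ satisfy $p_i(\pi(v))\le p_j(\pi(v))$, and suppose that $p_i(v)>p_j(v)$. Let $Z$ be the path in $S$ from $r_0$ to $v$.

For $h\in\{i,j\}$, follow the edges $p_h(\cdot)$ backwards from $v$ to obtain a simple shortest path $Q_h$ from $r_h$ to $v$. Its first edge is a non-tree edge. Let $g_h$ be its last non-tree edge, let $z$ be the head of $g_h$, and let $P_h$ be the prefix of $Q_h$ ending with $g_h$. Then $g_h=p_h(z)$, and the rest of $Q_h$ follows $Z$ from $z$ to $v$. We make two observations.

\emph{The path $P_h$ meets $Z$ only in $z$.} It contains no later vertex of $Z$, because $Q_h$ is simple. If it contained an earlier one, we could reroute it from there along the shortest path $Z$. The tree edge into $z$ would then be $h$-tight, and \eqref{eq:rule} would have chosen a copy of that edge instead of $g_h$.

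\emph{The number $p_h(v)$ is the point of $[v^-,v^+]$ nearest to $g_h$.} If $z=v$, then $p_h(v)=g_h$. Otherwise, consider the vertices $y$ after $z$ on $Z$. Their tree edges are $h$-tight, and by \eqref{eq:nest} their intervals $[y^-,y^+]$ are nested and exclude $g_h$. If $g_h$ lies below these intervals, then \eqref{eq:rule} chooses $y^-$ at each $y$ in turn, so $p_h(v)=v^-$. If $g_h$ lies above them, it chooses $y^+$ at each $y$, so $p_h(v)=v^+$.

Taking the nearest point of an interval is a non-decreasing map, so $p_i(v)>p_j(v)$ forces $g_i>g_j$. By Claim~\ref{clm:cross}, the shortest paths $Q_i$ and $Q_j$ share a vertex $x\ne v$. Their parts from $x$ to $v$ have equal weight and can be exchanged. Hence $p_j(v)$ is $i$-tight and $p_i(v)$ is $j$-tight. Thus $p_i(v)$ is not the smallest $i$-tight edge into $v$, and $p_j(v)$ is not the largest $j$-tight one. Now \eqref{eq:rule} gives
\[
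p_i(\pi(v))>v^+>v^->p_j(\pi(v)),
\]
a contradiction.
\end{proof}

It remains to check that the recursion keeps the parent edges it needs. Tightness of an edge of $H$ refers to its ends and weight in $H$ and to the distances $d_i$ in $G$. Call an invocation \textsc{MSSP}$(I,H)$ \emph{valid} if the following hold when it starts.
\begin{enumerate}[label=(\alph*)]
\item $H$ is planar, and its vertices are the sources $r_i$, $i\in I$, together with a set $U\subseteq V$. Its edges have distinct numbers. Each edge represents a walk in $G$ with the same ends and weight, and has the number of the last edge of that walk.
\item For all $i\in I$ and $v\in U$, the edge numbered $p_i(v)$ is present in $H$ and is $i$-tight.
\item For all $i\in I$ and $v\in V\setminus U$, we have $p[v]=p_i(v)$.
\end{enumerate}

\begin{lemma}\label{lem:query}
Every invocation \textup{\textsc{MSSP}}$(I,H)$ is valid, and \textup{\textsc{Query}}$(i,v,I)$ returns $d_i(v)$ for all $i\in I$ and $v\in U$.
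\end{lemma}
\begin{proof}
The first invocation is valid, with $U=V$. Consider any valid invocation, and let $i\in I$.

\emph{Distances.} By (a) and (A3), $H$ has no directed cycle of $i$-tight edges. Following the edges in (b) backwards from $v\in U$ therefore gives a path from $r_i$ of weight $d_i(v)$. By (a), no path in $H$ is shorter. In particular, $D_I(v)=d_m(v)$.

\emph{Parent edges.} Line~\ref{ln:parent} sets $p[v]=p_m(v)$. Indeed, $p[\pi(v)]=p_m(\pi(v))$ holds at that moment: by induction along the preorder if $\pi(v)\in U$, and by (c) or $p[r_0]=0$ otherwise. The candidates in that line are the $m$-tight edges of $H$ into $v$. Each represents a final part of a shortest path from $r_m$, so its number is that of an $m$-tight edge of $G$ into $v$. By (b), the nearest of all such numbers, $p_m(v)$, is a candidate.

\emph{Contraction.} If $v$ has in-degree one, then by (b) its incoming edge is numbered $p_i(v)$ and is $i$-tight, for every $i\in I$. So $F$ has no directed cycle, it is a forest of the kind required in Section~\ref{sec:prelim}, and
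\begin{equation}\label{eq:offset}
d_i(x)=d_i(s_I(x))+\delta_I(x)\qquad\text{for all $i\in I$ and all vertices $x$ of $H$.}
\end{equation}
Contraction prepends a path of $F$ to each remaining edge. This preserves (a), and by \eqref{eq:offset} it preserves (b). Each removed vertex $v$ satisfies $p[v]=p_m(v)=p_i(v)$, as (c) requires.

\emph{Splitting.} For $i\in L$, Lemma~\ref{lem:monotone} gives $p_i(v)\le p_m(v)=p[v]$. Also, an $i$-tight edge leaves no source other than $r_i$. So $H_L$ keeps all the edges required by (b), and symmetrically so does $H_R$. The recursive calls write only to entries $p[v]$ with $v$ in $H'$, so (c) holds at the start of each. Both are therefore valid.

\emph{Queries.} If $i=m$, the answer $D_I(v)$ is correct. Otherwise \eqref{eq:offset} shows that both $r_i$ and $r_m$ reach $s_I(v)$. This vertex is thus not a source, and it belongs to $H_J$. The answer is correct by \eqref{eq:offset} and induction on $|I|$.
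\end{proof}

\paragraph{Bounding Time and Space.} Define the \emph{excess} of a graph in the recursion by
\[
\mu(H)=\sum_{v}\bigl(\operatorname{indeg}_H(v)-1\bigr),
\]
where the sum is over its non-source vertices. By (b), no term is negative.

\begin{lemma}\label{lem:time}
Preprocessing takes $O(n\log k)$ time and space, and a query takes $O(\log k)$ time.
\end{lemma}
\begin{proof}
Contraction removes exactly the vertices of in-degree one and changes no other in-degree. Hence $\mu(H')=\mu(H)$, and every non-source vertex of $H'$ has in-degree at least two. So $H'$ has at most $\mu(H)$ non-source vertices and at most $2\mu(H)$ edges.

Of the edges into a vertex $v$ of $H'$, only $p[v]$ can be passed to both recursive calls. The excesses of the graphs in these calls therefore add up to at most $\mu(H)$. By induction, the total excess on each level of the recursion is at most $\mu(G-r_0)=O(n)$.

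Each graph $H_J$ is a subgraph of $H'$ with $|J|$ sources, so it has size $O(\mu(H)+|J|)$. The intervals on one level are disjoint. Hence the graphs on each level have total size $O(n)$. Apart from its recursive calls, an invocation performs one SSSP computation in the planar graph $H$ and a constant number of scans of $H$, all in linear time. There are $O(\log k)$ levels, and computing $S$ and the numbering takes $O(n)$ time. This bounds the preprocessing time, and with it the space. A query spends constant time per level.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AKMSW87} A.~Aggarwal, M.~M. Klawe, S.~Moran, P.~Shor, and R.~Wilber, \emph{Geometric applications of a matrix-searching algorithm}, Algorithmica, 2 (1987), pp.~195--208.

\bibitem{CCE13} S.~Cabello, E.~W. Chambers, and J.~Erickson, \emph{Multiple-source shortest paths in embedded graphs}, SIAM J. Comput., 42 (2013), pp.~1542--1571.

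\bibitem{DKPW22} D.~Das, E.~Kipouridis, M.~Probst Gutenberg, and C.~Wulff-Nilsen, \emph{A simple algorithm for multiple-source shortest paths in planar digraphs}, in Proc. SOSA, 2022. arXiv:2111.07360.

\bibitem{Erickson23} J.~Erickson, \emph{Multiple-source shortest paths, revisited}, lecture notes, 2023. \url{https://jeffe.cs.illinois.edu/teaching/comptop/2023/notes/13a-recursive-mssp.html}.

\bibitem{EFL18} J.~Erickson, K.~Fox, and L.~Lkhamsuren, \emph{Holiest minimum-cost paths and flows in surface graphs}, in Proc. STOC, 2018. arXiv:1804.01045.

\bibitem{HKRS97} M.~R. Henzinger, P.~Klein, S.~Rao, and S.~Subramanian, \emph{Faster shortest-path algorithms for planar graphs}, J. Comput. System Sci., 55 (1997), pp.~3--23.

\bibitem{HT74} J.~Hopcroft and R.~Tarjan, \emph{Efficient planarity testing}, J. ACM, 21 (1974), pp.~549--568.

\bibitem{Klein05} P.~N. Klein, \emph{Multiple-source shortest paths in planar graphs}, in Proc. SODA, 2005, pp.~146--155.

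\bibitem{Klein26} P.~N. Klein, \emph{Simple analysis of an algorithm for multiple-source shortest paths in planar graphs}, 2026. arXiv:2610.02371.

\bibitem{Schmidt98} J.~P. Schmidt, \emph{All highest scoring paths in weighted grid graphs and their application to finding all approximate repeats in strings}, SIAM J. Comput., 27 (1998), pp.~972--992.

\end{thebibliography}

\appendix

\section{Satisfying the input assumptions}\label{app:input}

Distances \emph{to} the vertices of $f$ are handled by a second data structure, built with all edges reversed. We may assume that the underlying undirected graph is connected. Otherwise we treat each component incident to $f$ separately and answer $\infty$ for vertices in different components. Regard $f$ as the outer face.

For (A1), let $b_1,\dots,b_k$ be the distinct vertices of $f$, listed as a clockwise walk around the graph first meets them. At the corner of $f$ where $b_i$ is first met, attach a new vertex $r_i$ by an edge $(r_i,b_i)$ of weight zero. Attach $r_0$ to $b_1$ in the same way, just before $r_1$. These edges can be extended through $f$, without crossings, to a circle enclosing the graph. The distances from $r_i$ to the original vertices equal those from $b_i$.

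For (A2), let $W$ be one more than the sum of all weights. Alongside each original edge, draw an oppositely directed edge of weight $W$. The original vertices are now strongly connected. Distances that were finite are unchanged and smaller than $W$. The others are now at least $W$, and such answers are reported as $\infty$.

For (A3), find the strongly connected components of the subgraph of zero-weight edges. Merge each into one vertex by contracting a spanning tree of it, leaving all other weights unchanged, and delete the loops. Each source is a component by itself, so (A1) and (A2) still hold. Vertices in one component were at distance zero from each other in both directions, so distances are preserved when a query vertex is replaced by its component. The remaining zero-weight edges form an acyclic graph.

Each step takes $O(n)$ time, and the resulting graph has $O(n)$ vertices and edges.

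\end{document}
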